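# A Unique Critical Point for the Ising Model on the Labyrinth

Claude

*Autonomous unpublished manuscript*

> We study the zero-field Ising ferromagnet on the silver mean Labyrinth away from its exactly solvable couplings. For arbitrary positive couplings on the long, medium and short bonds, we prove that there is exactly one critical temperature. On either side of it, truncated correlations decay exponentially and the free energy is analytic. We also locate exactly a line of critical points outside the solvable family. The proof lengthens crossings by reflecting them in local mirrors of the tiling. Some of these mirrors carry a line defect, and a free-fermion estimate shows that the defect costs only a bounded factor, however long it is.

## 1 Introduction

On a doubly periodic planar graph, the Ising ferromagnet has a single critical point, determined by an algebraic equation [1]. More robust arguments, valid for all random-cluster models with $q\ge1$, show that a model and its dual change phase together [2, 3]. These arguments rely on translation invariance, as does the general theory of rectangle crossings [4].

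When periodicity is lost in both directions, the rigorous results are mainly of two kinds. The first concerns couplings with a special geometric origin, such as $Z$-invariant models [5, 6], circle patterns [7] and suitably regular s-embeddings [8]. The second is perturbative. In particular, Gallone and Mastropietro [9] obtained the Onsager behaviour of the energy correlations for weak quasiperiodic modulations.

The Labyrinth [10] shows the limits of both approaches. Baake, Grimm and Baxter [11] solved its Ising model on a four-dimensional set of $Z$-invariant couplings. However, their basic model has one coupling for each of the three bond lengths, and it belongs to this set only when the three are equal. They left open whether its critical point is unique. Later studies of the non-solvable couplings were numerical [12, 13].

In this article, we prove uniqueness for all positive values of the three couplings. We also find a line of non-solvable couplings whose critical temperature can be given exactly. We do not determine the critical exponents.

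The main task is to turn short crossings into long ones without using translations. We do this by reflection positivity [14]. The exact mirrors of the silver mean chain do not suffice, so we also use mirrors with two mismatched letters at the centre. In the plane, such a mismatch is a defect along a whole line. Line defects are marginal in the homogeneous critical model [15], and we prove a related bound that needs neither homogeneity nor criticality.

## 2 The Labyrinth tiling

### 2.1 The silver mean chain

Let $\varrho$ be the substitution $a\to b$, $b\to bab$, and put $W_k=\varrho^k(a)$. Then

$$W_{k+1}=W_kW_{k-1}W_k .\tag{2.1}$$

These words are palindromes. Their lengths $g_k=1,1,3,7,17,\dots$ are odd and satisfy $g_{k+1}=2g_k+g_{k-1}$. The words converge to a sequence $w_0w_1\dots$, which we extend by $w_{-1-i}=w_i$.

The letter $w_i$ labels the interval $[i,i+1]$. All intervals below have integer endpoints. A *copy* of an interval is a translate that carries the same word, and $\tilde q$ denotes the reversal of a word $q$.

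We need two properties, which hold for a sufficiently large integer $C_0$.

**(P1)** Every interval of length at least $C_0n$ contains copies of any given interval of length $n$, both at an even and at an odd distance from it.

**(P2)** For $N\ge C_0$, the word on $[0,N]$ ends in a word $q\,d\,\tilde q$ with $|d|=2$ and $|q|\ge N/C_0$.

To prove (P1), take the least $k$ with $g_{k-1}\ge n$. The chain is a concatenation of blocks $\varrho^{k-1}(a)$ and $\varrho^{k-1}(b)$, and a word of length $n$ lies within two consecutive blocks. The only adjacent pairs in the chain are $ab$, $ba$ and $bb$, and all three occur in $W_3$. Hence the word occurs in $W_{k+2}$.

Since $g_{k+2}$ is odd, the word occurs at positions of both parities in $W_{k+2}W_{k+2}$, which is a factor of $W_{k+4}$. Every interval of length $2g_{k+5}$ contains $W_{k+4}$, and $g_{k+5}/n$ is bounded. This proves (P1).

### 2.2 Mirrors of the chain

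We say that $m$ is a *mirror* of range $r\le m$ if the word on $[m-r,m+r]$ has the form $qd\tilde q$ with $|d|=2$. The word $W_1W_0=ba$ has this form. By (2.1),

$$W_kW_{k-1}=W_{k-1}\,(W_{k-2}W_{k-1})\,W_{k-1},$$

and the middle factor is the reversal of $W_{k-1}W_{k-2}$. By induction, every $W_kW_{k-1}$ has this form. This is a version of the familiar near-commutation of standard Sturmian words [16].

Together with the two junctions in (2.1), we obtain three mirrors for each $k\ge3$.

| centre $m$ | range $r$ | right end $m+r$ |
|---|---|---|
| $(g_k+g_{k-1})/2$ | $(g_k+g_{k-1})/2$ | $g_k+g_{k-1}$ |
| $g_k$ | $g_{k-1}+g_{k-2}$ | $g_k+g_{k-1}+g_{k-2}$ |
| $g_k+g_{k-1}$ | $g_{k-1}$ | $g_k+2g_{k-1}$ |

List them in this order for $k=3,4,\dots$. Each right end exceeds the next centre by at least $g_{k-2}/2$. For the last row, the excess is $(g_{k-1}-g_{k-2})/2$.

Given a large $N$, take the first mirror whose right end is at least $N$. Then $N$ exceeds the preceding right end, so $N-m$ is at least a fixed fraction of $N$. This proves (P2).

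The mismatch in the first row matters. Doubling a word by exact reflection in a grid line does not enlarge the range of the partial sums of $(-1)^i\mathbf 1[w_i=a]$. Over $W_k$, however, this sum equals $1-k$.

### 2.3 Construction of the graph

Divide the plane into cells $[i,i+1]\times[j,j+1]$. The Labyrinth $\mathcal L$ has as vertices the points of $\mathbb Z^2$ with even coordinate sum. Each cell contains one bond, the diagonal between its two even corners. The odd points and the other diagonals form the dual graph $\mathcal L^*$.

In the usual drawing, a bond is short, medium or long according as $w_iw_j$ contains two, one or no letters $a$. We keep the unit grid. Then the graph distance $|x-y|$ is the maximum norm, and we write $\Lambda_n(x)=x+[-n,n]^2$.

## 3 Ising model and duality

Give the bond in the cell $(i,j)$ the coupling $K_{w_iw_j}=\beta J_{w_iw_j}>0$. A spin configuration has weight $\exp\sum_{xy}K_{xy}\sigma_x\sigma_y$, where the sum runs over bonds. We write $\langle\cdot\rangle^0$ and $\langle\cdot\rangle^+$ for the free and plus states. The free energy per site is the usual limit along squares, which exists because patches have uniform frequencies.

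We consider two families of couplings:

$$\text{(I)}\qquad J_{ab}=J_{ba},$$

$$\text{(II)}\qquad \sinh 2J_{aa}=\sinh 2J_{bb}=\sinh 2J_{ab}\,\sinh 2J_{ba}=1 .$$

Family (I) is the bond-length model of [11], with $J_s=J_{aa}$, $J_m=J_{ab}$ and $J_\ell=J_{bb}$ arbitrary. In either family, the solvability conditions of [11] hold only when all four couplings agree.

**Theorem.** *Let $J$ belong to (I) or (II). There is $\beta_c\in(0,\infty)$, equal to $1$ in case (II), with the following properties. The constants $c,C>0$ may depend on $\beta$ and $J$, but not on the sites.*

*(a) For $\beta<\beta_c$, the Gibbs state is unique and $\langle\sigma_x\sigma_y\rangle\le Ce^{-c|x-y|}$.*

*(b) For $\beta>\beta_c$, one has $\inf_x\langle\sigma_x\rangle^+>0$ and*

$$0\le\langle\sigma_x\sigma_y\rangle^+-\langle\sigma_x\rangle^+\langle\sigma_y\rangle^+\le Ce^{-c|x-y|}.$$

*(c) At $\beta_c$, for every $m\ge1$ there are sites with $|x-y|\ge m$ and $\langle\sigma_x\sigma_y\rangle^0\ge c\,m^{-2}$.*

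*(d) The free energy is analytic in $\beta$ on $(0,\infty)\setminus\{\beta_c\}$.*

The proof is completed in Sec. 5. Until then, $K$ denotes any four positive couplings, and all arguments apply to $\mathcal L^*$ as well as to $\mathcal L$. We write $K+t$ when $t$ is added to every coupling. Constants in finite-volume estimates are uniform for couplings in a compact subset of $(0,\infty)$.

### 3.1 Crossings of rectangles

The free random-cluster measure $\phi^0_G$ on a finite graph gives a bond configuration $\omega$ the weight

$$2^{\#\text{clusters}}\prod_{e\text{ open}}(e^{2K_e}-1).$$

The wired measure is denoted by $\phi^1_G$. We use the FKG inequality, the domain Markov property, comparison of boundary conditions, planar duality and the Edwards–Sokal coupling without further comment [17]. For an increasing event $E$, differentiation and FKG give

$$\frac{d}{dt}\phi_{K+t}(E)\ \ge\ 2\sum_e\operatorname{Cov}(\mathbf 1_E,\omega_e).\tag{3.1}$$

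For disjoint vertex sets $A$ and $B$, contract each to a single spin and put $\rho_G(A,B)=\langle\sigma_A\sigma_B\rangle$. By Griffiths' inequality, this quantity increases when bonds are added, strengthened or contracted.

For a rectangle $R$, let $\rho^h(R)$ be this correlation between its left and right sides. Let $\rho^v(R)$ be the one between its top and bottom. Thus $\rho^h$ increases when $R$ is shortened horizontally or extended vertically.

The dual couplings satisfy $\sinh 2K\sinh 2K^*=1$. Kramers–Wannier duality gives

$$\rho^{*v}(R)=\frac{1-\rho^h(R)}{1+\rho^h(R)},\qquad\text{so that}\qquad\max\{\rho^h(R),\rho^{*v}(R)\}\ge\sqrt2-1 .\tag{3.2}$$

The GHS inequality [18] says that all second derivatives of a magnetization with respect to non-negative fields are non-positive. Hence the magnetization is subadditive in the field, and it is bounded by its linearization at zero field.

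Let $S$ be a vertex set that contains $A$ and avoids $B$. Fixing all spins outside $S$ to $+1$ and linearizing, we obtain an inequality of Simon–Lieb type [19],

$$\rho_G(A,B)\ \le\sum_{yz:\ y\in S,\ z\notin S}K_{yz}\,\langle\sigma_A\sigma_y\rangle_S .\tag{3.3}$$

The right-hand side refers to the graph induced on $S$, with $A$ contracted.

### 3.2 A finite-size criterion

Put

$$\theta_n(x)=\phi^1_{\Lambda_n(x)}\big(x\leftrightarrow\partial\Lambda_n(x)\big),\qquad \theta_n=\sup_x\theta_n(x).$$

We call $K$ *subcritical* if $\theta_n$ decays exponentially.

Let $s_m$ be the largest correlation between the two long sides of a rectangle of the tiling with side lengths $m$ and $4m+1$, in either orientation. Applying (3.3) at both long sides gives, for $m\ge3$,

$$s_m\ \le\ Cm^2\sup_{|x-y|\ge m-2}\langle\sigma_x\sigma_y\rangle^0\ \le\ Cm^2\theta_{m-2}.\tag{3.4}$$

For a converse, call $z\in m\mathbb Z^2$ bad if an open path joins $\Lambda_m(z)$ to $\partial\Lambda_{2m}(z)$. Let $\rho$ be the correlation between these two sets. Under any boundary condition, $z$ is bad with probability at most $2\rho/(1+\rho)$. Subadditivity over the four outer sides, followed by Griffiths' inequality, gives $\rho\le4s_m$.

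An open path from $x$ to $\partial\Lambda_n(x)$ produces a self-avoiding chain of $k\ge n/m-C$ bad points. The chain starts near $x$, may use diagonal steps, and has its boxes $\Lambda_{2m}$ inside $\Lambda_n(x)$. There are at most $C8^k$ such chains, and each contains at least $k/49$ points whose boxes share no bond. Therefore $\theta_n\le C8^k(8s_m)^{k/49}$ whenever $8s_m\le1$.

Combining this with (3.4), we find an absolute constant $\varepsilon>0$ such that

$$K\text{ is subcritical}\iff s_m<\varepsilon\ \text{ for some }m .\tag{3.5}$$

Each $s_m$ is a maximum of finitely many continuous functions of $K$. The subcritical couplings therefore form an open set. By (3.2) and (3.4), a model and its dual are never both subcritical.

We also need to pass from polynomial to exponential decay. Lemma 3.2 of [3] states that a monotonic measure $\mu$ on a finite graph satisfies, for $E=\{x\leftrightarrow\partial\Lambda_n(x)\}$,

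$$\sum_e\operatorname{Cov}_\mu(\mathbf 1_E,\omega_e)\ \ge\ \frac{n\,\mu(E)(1-\mu(E))}{4\max_{y\in\Lambda_n(x)}\sum_{k<n}\mu(y\leftrightarrow\partial\Lambda_k(y))}.$$

Suppose that $\theta_n(K)\le Cn^{-c}$ with $0<c<1$. Apply this inequality to $\phi^1_{\Lambda_{2n}(x)}$ and integrate (3.1) from $K-t$ to $K$. For large $n$, this gives $\theta_{2n}(K-t)\le\exp(-c'tn^c)$. By (3.4) and (3.5),

$$\theta_n(K)\le Cn^{-c}\ \Longrightarrow\ \text{every }K'<K\text{ is subcritical}.\tag{3.6}$$

Inequalities between couplings are understood entrywise.

### 3.3 Free boundary conditions

The quantity $\rho$ involves contracted sets, whereas reflection will require crossings in the free measure. A small increase of the couplings bridges this gap. The argument adapts the differential inequality of Duminil-Copin and Tassion [20].

Let $G$ be any finite graph, and put $P(t)=\phi^0_{G,K+t}(A\leftrightarrow B)$ and $\rho=\rho_{G,K}(A,B)$. By monotonicity, the covariance in (3.1) is at least $\phi(\omega_e=1)\,\phi(e\text{ is closed and pivotal})$. The first factor is bounded below.

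Let $\mathcal S$ be the set of vertices not connected to $B$. Given $\mathcal S=S$, the configuration on $S$ has law $\phi^0_S$. Hence

$$P'(t)\ \ge\ c\sum_{S\supset A}\phi(\mathcal S=S)\sum_{yz:\ y\in S,\ z\notin S}\phi^0_{S,K+t}(A\leftrightarrow y).\tag{3.7}$$

Suppose first that $A$ is a single vertex. The last probability is then a spin correlation, and (3.3) gives $P'\ge c\rho(1-P)$. Thus $P(t)\ge ct\rho$ for $t\le1$.

For a general set $A$, apply this result inside $S$, with the single vertex $y$ as source and $A$ as target. It gives

$$\phi^0_{S,K+t}(A\leftrightarrow y)\ge ct\,\langle\sigma_A\sigma_y\rangle_{S,K}.$$

Now (3.7) and (3.3) give $P'\ge ct\rho(1-P)$. We conclude that

$$\phi^0_{G,K+t}(A\leftrightarrow B)\ \ge\ c\,t^2\rho_{G,K}(A,B)\qquad(0<t\le1),\tag{3.8}$$

with $c$ independent of $G$, $A$ and $B$.

## 4 Mirror lines and crossings

For a word $u$ and a vertical interval $H$ of the tiling, let $u\times H$ be the rectangle with left side on the vertical axis and with columns labelled by $u$. It need not occur in the tiling.

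In the next two subsections, $H$ has odd length $2r-1$, $v$ is a non-empty word, $d$ has two letters, and

$$R'=(v\,d\,\tilde v)\times H .$$

The left and right sides of $R'$ are called $A$ and $A'$. Its *halves* are the parts labelled by $v$ and $\tilde v$. They are mirror images as weighted graphs, because $|d|$ is even.

### 4.1 A defect along the mirror

Let $z_1,\dots,z_r$ be the vertices on the right side of the left half, from bottom to top. In each row, the two central columns contain a path of two bonds from some $z_j$ to its mirror image. Rows $1,3,\dots,2r-1$ supply $r$ disjoint such paths, one for each $z_j$.

Define $G_-$ by deleting the central bonds in the other rows. Define $G_+$ by instead contracting the $r$ paths. In $G_+$, the halves share the set $M=\{z_1,\dots,z_r\}$, and the remaining central bonds join consecutive points of $M$.

Griffiths' inequality gives $\rho^h(R')\ge\rho_{G_-}(A,A')$. We now show that $G_-$ and $G_+$ have comparable correlations.

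Let $\Psi_\pm(\sigma_1,\dots,\sigma_r)$ be the partition function of the left half, with $\sigma_A=\pm1$ and prescribed spins at the $z_j$. Put $\Psi_e=\Psi_++\Psi_-$ and $\Psi_o=\Psi_+-\Psi_-$. In the Euclidean norm on functions of $r$ spins,

$$\rho_{G_\pm}(A,A')=\frac{\|U_\pm\Psi_o\|^2}{\|U_\pm\Psi_e\|^2},\qquad U_+=\exp\sum_{j<r}a_j\sigma_j\sigma_{j+1},\qquad U_-=\exp\sum_{j\le r}b_j\tau_j .\tag{4.1}$$

Here $\tau_j$ flips $\sigma_j$, and $2a_j$ is the total coupling between $z_j$ and $z_{j+1}$ in $G_+$. Further, $\tanh2b_j=e^{-2L_j}$, where $L_j$ is the effective coupling of the $j$-th path of two bonds. The numbers $a_j$ and $b_j$ are bounded independently of $v$ and $r$.

We pass to fermions in the standard way [21]. On the monomials $\sigma_S=\prod_{j\in S}\sigma_j$, define

$$f_j^\dagger\sigma_S=(-1)^{\#\{k\in S:\,k<j\}}\,\sigma_{S\cup\{j\}}\quad(j\notin S),\qquad f_j^\dagger\sigma_S=0\quad(j\in S).$$

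Set $\psi_{2j-1}=f_j+f_j^\dagger$ and $\psi_{2j}=i(f_j^\dagger-f_j)$. Let $\mathcal V$ be their complex span, with the $\psi_j$ as an orthonormal basis. Then $\{\ell,\ell'^\dagger\}=2(\ell,\ell')$ for $\ell,\ell'\in\mathcal V$, and

$$\tau_j=-i\psi_{2j-1}\psi_{2j},\qquad\sigma_j\sigma_{j+1}=-i\psi_{2j}\psi_{2j+1}.$$

Conjugation by $U_\pm$ therefore acts on $\mathcal V$ through Hermitian $2\times2$ blocks on disjoint pairs, with eigenvalues $e^{\pm2a_j}$ or $e^{\pm2b_j}$. In particular, this map and its inverse are bounded independently of $r$.

The vertices $A,z_1,\dots,z_r$ lie in this cyclic order on one face of the left half. For such vertices, every even spin correlation is the Pfaffian of the pair correlations [22]. Up to a common factor, the coefficients of $\sigma_S$ in $\Psi_e$ and $\Psi_o$ are $\langle\sigma_S\rangle$ and $\langle\sigma_A\sigma_S\rangle$, computed in the left half. Consequently,

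$$\Psi_e\propto e^{X}1,\qquad\Psi_o=\ell\,\Psi_e,$$

where

$$X=\sum_{j<k}\langle\sigma_j\sigma_k\rangle f_j^\dagger f_k^\dagger,\qquad\ell=\sum_j\langle\sigma_A\sigma_j\rangle f_j^\dagger .$$

Thus $\Psi_e$ is annihilated by the $r$-dimensional subspace $\mathcal A\subset\mathcal V$ spanned by the operators $e^Xf_je^{-X}$.

Consider any non-zero vector $\Phi$ annihilated by an $r$-dimensional subspace $\mathcal B\subset\mathcal V$. The anticommutator of two elements of $\mathcal B$ is a scalar that annihilates $\Phi$, so it vanishes. Hence $\mathcal V=\mathcal B\oplus\mathcal B^\dagger$ is an orthogonal decomposition. Writing $\ell'\in\mathcal V$ as $\ell_1+\ell_2^\dagger$ with $\ell_1,\ell_2\in\mathcal B$, we find

$$\|\ell'\Phi\|^2=(\Phi,\{\ell_2,\ell_2^\dagger\}\Phi)=2\operatorname{dist}(\ell',\mathcal B)^2\,\|\Phi\|^2 .$$

Taking $\Phi=U_\pm\Psi_e$ in (4.1) gives

$$\rho_{G_\pm}(A,A')=2\operatorname{dist}\big(U_\pm\ell U_\pm^{-1},\,U_\pm\mathcal AU_\pm^{-1}\big)^2 .$$

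Both distances are within a bounded factor of $\operatorname{dist}(\ell,\mathcal A)$. We have proved that

$$\rho^h(R')\ \ge\ c\,\rho_{G_+}(A,A'),\tag{4.2}$$

with $c$ independent of $v$, $d$ and $H$.

### 4.2 Reflection of a crossing

Suppose now that $v$ ends in a non-empty word $q$. Let $R=(v\,d\,\tilde q)\times H$, with right side $B$. Let $Q$ consist of the last $|q|$ columns of the left half, and let $Q'$ be its mirror image.

Fix $0<\eta\le1$ and work with $\phi=\phi^0_{G_+,K+\eta}$. By (3.8) and Griffiths' inequality,

$$p:=\phi(A\leftrightarrow B)\ \ge\ c\,\eta^2\rho^h_K(R).\tag{4.3}$$

Let $\mathcal N$ count the clusters of $\omega|_Q$ that cross $Q$ horizontally. Define $\mathcal N'$ in the same way for $Q'$. In the Edwards–Sokal coupling, define three averages of cluster spins, each taken to be zero if there are no such clusters:

- $F$ is the average over the clusters of the left-half configuration that join $A$ to $M$.
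- $F'$ is the corresponding average in the right half.
- $Y$ is the average over the $\mathcal N'$ crossing clusters of $Q'$.

Given the spins on $M$, the two halves are independent and have mirror-image laws. Put $\bar F=\mathbb E[F\mid\sigma_M]$. Since $|Y|\le1$,

$$\mathbb E[FY]^2\ \le\ \mathbb E[\bar F^2]=\mathbb E[FF'].\tag{4.4}$$

Given $\omega$, distinct clusters of the whole graph carry independent signs. Hence $\mathbb E[FF'\mid\omega]$ and $\mathbb E[FY\mid\omega]$ are the proportions of the relevant pairs of clusters that are connected in $\omega$.

The first proportion vanishes unless $A\leftrightarrow A'$. For the second, note that $F$ involves at most $\mathcal N$ clusters. An open path from $A$, stopped on reaching $B$, supplies a connected pair: take its parts before the first and after the last visit to $M$. Thus (4.4) gives

$$\phi(A\leftrightarrow A')\ \ge\ \left(\mathbb E\,\frac{\mathbf 1[A\leftrightarrow B]}{\mathcal N\mathcal N'}\right)^{2}.$$

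Let $\nu$ bound both $\mathbb E\mathcal N$ and $\mathbb E\mathcal N'$. By Markov's inequality, with probability at least $p/2$ we have $A\leftrightarrow B$ and $\mathcal N,\mathcal N'\le4\nu/p$. Therefore

$$\rho_{G_+,K+\eta}(A,A')\ \ge\ \phi(A\leftrightarrow A')\ \ge\ \frac{p^6}{2^{10}\nu^4}.\tag{4.5}$$

To bound $\nu$, we use the Hamming-distance argument of Grimmett and Piza [23]. Let $V$ be the event that $Q$ has an open vertical crossing. Let $D$ be the least number of closed bonds on a path from the top to the bottom of $Q$. Such a path meets every horizontal crossing cluster, so $\mathcal N\le1+D$.

The function $D+\sum_e\omega_e$ is increasing, and $D=0$ on $V$. By FKG and (3.1),

$$\frac d{dt}\log\phi^0_{Q,K+t}(V)\ \ge\ 2\,\phi^0_{Q,K+t}(D).$$

Integrate over $[\eta/2,\eta]$ and apply (3.8) at $\eta/2$. Since $D$ is decreasing,

$$\phi(D)\ \le\ \phi^0_{Q,K+\eta}(D)\ \le\ \frac1\eta\log\frac{C}{\eta^2\rho^v_K(Q)} .$$

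The same bound holds for $Q'$ by symmetry.

Write $\gamma=-\log\rho$ for the cost of a crossing. We may take $\nu=C\eta^{-2}(1+\gamma^v_K(Q))$. Combining (4.2), (4.3) and (4.5), we arrive at

$$\gamma^h_{K+\eta}(R')\ \le\ 6\,\gamma^h_K(R)+4\log\big(1+\gamma^v_K(Q)\big)+C\log\frac2\eta .\tag{4.6}$$

The transverse cost enters only through its logarithm. This allows an induction over scales.

### 4.3 Crossings of long rectangles

Assume that $K$ satisfies the following condition for some $c_0>0$.

**(H)** For every $m$, the tiling contains an $m\times(4m+1)$ rectangle with $\rho^h_K\ge c_0$ and a $(4m+1)\times m$ rectangle with $\rho^v_K\ge c_0$.

Put $L=20C_0^3$. Let $\Gamma_n(t)$ be the largest cost, at couplings $K+t$, of a crossing in the long direction of a rectangle of the tiling with sides $n$ and $Ln$. Both orientations are included. We claim that, for some constant $\alpha$,

$$\Gamma_n(t)\le\alpha\log(2/t)\qquad(n\ge1,\ 0<t\le1).\tag{4.7}$$

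Let $n$ be large, and set

$$m=\lfloor n/(5C_0)\rfloor,\qquad N_1=\lfloor m/C_0\rfloor,\qquad N_2=C_0Ln,\qquad n'=\lceil n/L\rceil .$$

We treat horizontal crossings. The vertical case follows by exchanging the coordinates.

Let $I\times H$ be the first rectangle in (H), and write $R_N=[0,N]\times H$. The height $|H|=4m+1$ is odd. By (P1), $I$ contains a copy of $[0,N_1]$ at even distance. Even translations preserve the graph, so

$$\gamma^h_K(R_N)\le\log(1/c_0)\qquad(N\le N_1).\tag{4.8}$$

For $N>N_1$, property (P2) says that the word on $[0,N]$ has the form $vd\tilde q_0$, where $v$ ends in $q_0$ and $|q_0|\ge N/C_0$. Let $q$ consist of the last $\lceil|q_0|/2\rceil$ letters of $q_0$. The three rectangles of Sec. 4.2 then have the following properties.

- $R$ equals $R_{N'}$ for some $N'\le(1-1/(3C_0))N$.
- $R_N$ is an initial part of $R'$, so $\gamma^h(R_N)\le\gamma^h(R')$.
- $Q$ occurs in the tiling, with width at least $N_1/(2C_0)\ge n'$ and height at most $Ln'$. Hence $\gamma^v(Q)\le\Gamma_{n'}(t/2)$ for all couplings at least $K+t/2$.

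Starting from $N_2$, the step $N\mapsto N'$ reaches the range (4.8) after at most $s$ repetitions, where $s$ depends only on $C_0$. Follow these steps in reverse order. Start at $K+t/2$ and apply (4.6) with $\eta=t/(2s)$ each time. This bounds $\gamma^h_{K+t}(R_{N_2})$.

Now let $I'\times H'$ be any $Ln\times n$ rectangle of the tiling. By (P1), $[0,N_2]$ contains a copy of $I'$ at even distance, and $H'$ contains such a copy of $H$. Thus $\gamma^h(I'\times H')\le\gamma^h(R_{N_2})$. For all $n$ larger than some $n_0$, we obtain

$$\Gamma_n(t)\ \le\ C\Big[\log(2/t)+\log\big(1+\Gamma_{n'}(t/2)\big)\Big].\tag{4.9}$$

For $n\le n_0$, the cost $\Gamma_n(t)\le\Gamma_n(0)$ is bounded, so (4.7) holds if $\alpha$ is large. For $n>n_0$, assume (4.7) for $n'<n$. Then $\Gamma_{n'}(t/2)\le2\alpha\log(2/t)$, and (4.9) gives

$$\Gamma_n(t)\le 2C\,[1+\log(1+2\alpha)]\log(2/t).$$

For large $\alpha$, this is at most $\alpha\log(2/t)$. This proves (4.7).

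Fix $t\in(0,1]$. By (4.7) at $t/2$ and (3.8), every rectangle with sides $n$ and $4n$ has a long crossing with free probability at least $c(t)>0$ at couplings $K+t$. Four such crossings prevent a dual path from traversing $\Lambda_{2n}(x)\setminus\Lambda_n(x)$. By FKG, they occur together with probability at least $c(t)^4$, whatever the configuration outside this annulus.

Applying this to dyadic annuli shows that $\theta_n$ decays polynomially for the dual of $K+t$. Since $t$ can be arbitrarily small, (3.6) gives the main conclusion of this section:

$$\text{(H) for }K\quad\Longrightarrow\quad\text{the dual of every }K'>K\text{ is subcritical}.\tag{4.10}$$

## 5 The critical point

### 5.1 Couplings determined by bond length

Let $J$ belong to family (I), and define

$$\beta_c=\sup\{\beta:\ \beta J\text{ is subcritical}\}.$$

Comparison with Bernoulli percolation shows that $\beta J$ is subcritical for small $\beta$ and that its dual is subcritical for large $\beta$. Hence $0<\beta_c<\infty$.

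The subcritical set is open, so $\beta_cJ$ is not subcritical. By (3.5), $s_m\ge\varepsilon$ for every $m$. Since $J_{ab}=J_{ba}$, exchanging the coordinates is a symmetry of the model. Thus this bound is attained in both orientations, and (H) holds at $\beta_cJ$. By monotonicity and (4.10),

$$\beta J\text{ is subcritical for }\beta<\beta_c,\qquad(\beta J)^*\text{ is subcritical for }\beta>\beta_c .\tag{5.1}$$

### 5.2 An exact critical line

In family (II), duality fixes $J_{aa}$ and $J_{bb}$ and exchanges $J_{ab}$ with $J_{ba}$. Take an interval $I$ of length $m$ and, using (P1), a copy $I'$ at odd distance.

Reflect the dual model on $I\times I$ in the diagonal. This restores the couplings $J$, but on the odd sublattice. The odd translation then turns it into the original model on $I'\times I$. By (3.2),

$$\max\{\rho^h_J(I\times I),\ \rho^h_J(I'\times I)\}\ \ge\ \sqrt2-1 .$$

The same argument applies to vertical crossings and to the dual model. Extending these squares transversally gives (H) both for $J$ on $\mathcal L$ and for $J^*$ on $\mathcal L^*$. Two applications of (4.10) now prove (5.1) with $\beta_c=1$.

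Apart from its homogeneous point, this line also lies outside the self-dual manifold of [11], which would require $\sinh2J_{ab}=\sinh2J_{ba}=1$.

### 5.3 Correlations and free energy

It remains to deduce (a)–(d) from (5.1).

For $\beta<\beta_c$, we have $\langle\sigma_x\rangle^+\le\theta_n\to0$, which gives uniqueness of the Gibbs state. Also, $\langle\sigma_x\sigma_y\rangle\le\theta_{|x-y|}$. This proves (a). Statement (c) follows from (3.4), since $s_m$ is bounded below at $\beta_c$.

For (b), dual subcriticality makes both a dual crossing of $\Lambda_n(x)\setminus\Lambda_{n/2}(x)$ and a dual circuit around $\Lambda_{n/2}(x)$ exponentially unlikely. So, with probability at least $1-Ce^{-cn}$, there is an outermost open circuit around $x$ in $\Lambda_n(x)$, and it is connected to infinity. Given this circuit and its exterior, the interior is wired. Therefore

$$\langle\sigma_x\rangle^+\ \ge\ (1-Ce^{-cn})\,\theta_n(x).$$

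For one sufficiently large fixed $n$, the right-hand side is bounded below uniformly in $x$. The Markov property also gives $\langle\sigma_x\sigma_y\rangle^+\le\theta_n(x)\theta_n(y)$ when $2n<|x-y|$. These two bounds, with Griffiths' inequality, prove (b).

For (d), we use the Kac–Ward operator, in the spirit of [6]. On a finite planar graph, it is the matrix $T$ indexed by oriented bonds, with $T_{ee}=1$ and

$$T_{ee'}=-\tanh(K_e)\,e^{i\angle(e,e')/2}$$

whenever $e'$ continues $e$ without reversing it. All other entries vanish.

Let $Z$ be the generating function of even subgraphs with weights $\tanh K_e$. Then $\det T=Z^2$. Moreover, by [24, Sec. 1], $Z(T^{-1}-1)_{ee'}$ is a sum over subgraphs whose boundary modulo two consists of the head $x$ of $e$ and the tail $y$ of $e'$. Each term is the weight of the subgraph times a factor of modulus at most one. The high-temperature expansion thus gives

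$$|T^{-1}_{ee'}|\le\delta_{ee'}+\langle\sigma_x\sigma_y\rangle^0 .$$

For $\beta<\beta_c$, the absolute row sums of $T(\beta)^{-1}$ are therefore bounded uniformly over all squares. In a complex neighbourhood of $\beta$ that does not depend on the square, the function

$$\beta'\longmapsto\operatorname{tr}\log\big(1+T(\beta)^{-1}[T(\beta')-T(\beta)]\big)$$

is analytic and bounded by a constant times the area. Vitali's theorem shows that the free energy is analytic at $\beta$.

For $\beta>\beta_c$, the same argument applies to the dual model. The two free energies differ by a linear combination of the analytic functions $\log\sinh2\beta J_{w_iw_j}$. This completes the proof of the Theorem. $\square$

## 6 Concluding remarks

We have shown that the Labyrinth ferromagnet with couplings determined by bond length has a single critical point, at any strength of the modulation. This answers the uniqueness question of [11] for that model. Family (II) adds a line on which the critical temperature is known exactly although the solvability conditions fail.

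In case (I), the proof uses only (P2) and the part of (P1) that concerns even distances. It therefore also covers the substitutions $a\to b$, $b\to ba^kb$ with even $k$. For these, the words $W_n$ have even length for $n\ge2$, and copies at even distance are found as in Sec. 2.1. Property (P2) follows as in Sec. 2.2 from three kinds of mirrors:

- the junctions $g_n+jg_{n-1}$ with $0\le j<k/2$, of range $g_{n-1}+g_{n-2}$;
- the centre of $W_{n+1}$, of range $g_{n+1}/2$;
- the centre of its last block $W_n$, of range $g_n/2+g_{n-1}$.

This includes the even values $k\ge4$, for which the Harris–Luck criterion predicts a change of universality class [13].

Two questions remain open. First, (3.8) requires an increase of the couplings, so (4.7) gives no uniform bound at $\beta_c$ itself. We have therefore proved neither continuity of the magnetization nor the Onsager exponents. Second, reflection in a grid line exchanges the two directions of the bonds. The general model of [11], whose eight couplings distinguish these directions, is not covered.
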